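\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\pigeo}{\pi_1^{\mathrm{geo}}}

\begin{document}

\title{Pro-Galois Covers of Curves with Alternating Groups\\ and a Split Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be any hyperbolic curve with at least two cusps over a field of characteristic $0$. We show that, over a finite extension of the ground field, $U$ has a geometrically connected pro-Galois cover with bounded ramification in which all points above all cusps but one are rational, and whose Galois group contains an infinite product of alternating groups as an open subgroup. It follows that the $K$-rational geometric fundamental group of a projective curve over a number field can map onto infinitely many alternating groups.
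\end{abstract}

\noindent{\footnotesize{\bf Key words:} Fundamental groups, split points, Hurwitz spaces, braid groups, Golod--Shafarevich inequality.\\
{\bf MSC2020:} 14H30, 11G30, 12F12, 20F36.}

\section{Introduction and Main Result}

A \emph{curve} is smooth, proper and geometrically connected, unless it is called affine. Let $C$ be a curve over a field $K$ and let $P\in C(K)$. The \emph{$K$-rational geometric fundamental group} $\pigeo(C,P)$ classifies the \'etale covers of $C$ in which $P$ splits completely. It is the largest quotient of $\pi_1(C_{\overline K},P)$ on which the absolute Galois group of $K$ acts trivially.

We ask how large this group can be when $K$ is a number field. Its abelianization is finite \cite{KL}. It has recently been shown that it can have an infinite pro-$2$ quotient \cite{KP,Ch}. We show that it can have infinitely many non-abelian simple quotients. The phenomenon requires no special arithmetic of the curve.

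\begin{example}\label{example}
Let $K$ be any field of characteristic different from $2$, $3$ and $5$, and let $f\in K[x]$ be separable of degree at least $11$. Over a finite extension of $K$, the curve
\[ y^{1920}=f(x) \]
has a pro-Galois \'etale cover in which a point with $y=0$ splits completely, and whose Galois group has an open subgroup $\prod_{i=1}^\infty A_{n_i}$ with $n_i\to\infty$. This applies to the Fermat curve of degree $1920$, and also to non-isotrivial curves over function fields.
\end{example}

\subsection{Further Background Information}

The group $\pigeo(C,P)$ was introduced by Frey, Kani and V\"olklein \cite{FKV}, following Ihara \cite{Ih}. Infinite examples in positive characteristic are given in \cite{Ih,FKV,FK}.

Diem and Frey \cite{DF} constructed non-constant curves of genus $2$ in odd characteristic with geometrically connected pro-Galois covers whose groups are extensions of a finite group by $\prod_i A_{n_i}$. Their construction depends on the characteristic being positive, and it does not provide a split point. They asked whether $\pigeo(C,P)$ can be infinite at all over a finitely generated field of characteristic $0$.

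This was answered by Keller and Pagano \cite{KP} and by Chenal \cite{Ch}. They apply the Golod--Shafarevich theorem to hyperelliptic curves over $\mathbb Q$ which have few primes of bad reduction compared with their genus. The resulting towers have pro-$2$ groups and are analogues of class field towers. The groups obtained here have the shape of those of \cite{DF}. They contain every finite group, so no open subgroup is prosolvable. Unlike \cite{KP,Ch}, we need a finite extension of the ground field.

\subsection{The Main Result}

\begin{definition}
A profinite group is \emph{virtually alternating} if it has an open subgroup isomorphic to $\prod_{i=1}^\infty A_{n_i}$, where $n_i\geq5$ and $n_i\to\infty$.
\end{definition}

A \emph{pro-Galois cover} of an affine or proper curve is a projective limit of geometrically connected finite \'etale Galois covers, called its \emph{layers}. Points above a cusp, and their ramification indices, refer to the smooth completions of the layers.

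\begin{theorem}\label{main}
Let $X$ be a curve of genus $g$ over a field $K$ of characteristic $0$. Let $D\subset X(K)$ be a non-empty finite set with $2g+|D|\geq2$, let $Q\in X(K)-D$, and put $U=X-D-\{Q\}$. Then there exist a finite extension $L|K$ and a pro-Galois cover of $U_L$ such that
\begin{enumerate}[a)]
\item its Galois group is virtually alternating;
\item all ramification indices divide a number $e$ which depends only on $g$ and $|D|$;
\item in every layer, all points above $D$ are $L$-rational.
\end{enumerate}
\end{theorem}

The inequality says only that $U$ is hyperbolic. The theorem therefore applies to $\mathbb P^1-\{0,1,\infty\}$, and to every curve of positive genus with two points removed, including the generic one. For unramified covers we obtain the following.

\begin{theorem}\label{proper}
There exist a number field $K$ and integers $5\leq n_1<n_2<\cdots$ such that, for every sufficiently large $g$, there are a curve $C$ of genus $g$ over $K$, a point $P\in C(K)$ and a continuous surjection
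\[ \pigeo(C,P)\longrightarrow\prod_{i=1}^\infty A_{n_i}. \]
\end{theorem}

\subsection{Outline of the Proof}

We regard an affine curve as the parameter space of a moving branch point $t$, and we construct its covers as Hurwitz curves. When $t$ runs into a point of $D$, the marked curve degenerates into two components.

In Section \ref{twogroups} we construct covers with arbitrarily large $2$-groups $G_n$ whose restrictions to these components have monodromy of bounded order. In Section \ref{braids} we add eight branch points and replace $G_n$ by $A_5\wr G_n$. The restrictions to the components stay bounded, while the Hurwitz monodromy acquires large alternating groups. In Section \ref{arithmetic} we show that, near the degeneration, all covers with bounded restrictions are defined over a single finite extension. This gives the rational points in c).

Several ingredients have predecessors. Bogomolov and Katzarkov \cite{BK} proposed infinite monodromy-invariant quotients which are finite on the components of a singular fiber, in connection with Shafarevich's conjecture on holomorphic convexity; a counterexample to that conjecture is given in \cite{OA}. Our way of generating alternating groups is in the spirit of \cite{Gi,RV,CK}, and the use of clusters of branch points with trivial total monodromy is familiar from \cite{Mo}. For rationality near degenerate curves, see \cite{IN,DE}. The point of the present construction is that the base and the number of branch points are fixed while the group grows.

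\subsection{Derivation of Examples}\label{derivation}

\begin{corollary}\label{pullback}
In the situation of Theorem \ref{main}, let $C\to X$ be a cover of curves whose ramification indices above $D\cup\{Q\}$ are all divisible by $e$. Over a finite extension of $K$, the curve $C$ has a pro-Galois cover with virtually alternating group in which every point above $D$ splits completely.
\end{corollary}

\begin{proof}
By Abhyankar's Lemma, the pull-back of the cover in Theorem \ref{main} is \'etale over $C$. Its geometric monodromy group is open in the original group, and the decomposition groups above $D$ have finite image. Now apply Lemmas \ref{va} and \ref{enlarge} below.
\end{proof}

For Example \ref{example} in characteristic $0$, extend $K$ so that $f$ splits. Apply the more precise Proposition \ref{eight} to $X=\mathbb P^1$, with three roots of $f$ as $D$ and eight further roots as $u_1,\dots,u_8$. In inequality (\ref{GS}) we then have $\rho=2$ and $h=6$. We may take $\tau=0.45$ and $q=64$, since
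\[ 1-0.9-0.2025+60\cdot 0.9^{64}<-0.03 . \]
So all ramification indices divide $30q=1920$, and the proof of the corollary applies. Positive characteristic is treated in Subsection \ref{charp}.

\begin{proof}[Proof of Theorem \ref{proper}]
Apply the corollary over a number field, with $|D|\geq2$. Let $C_0$ be the finite subcover belonging to an open subgroup $\prod_i A_{n_i}$. After omitting factors we may assume that the $n_i$ are distinct. The curve $C_0$ has two rational points $P_0,P_1$ which split completely in the remaining tower.

For large $m$, choose a function $w$ on $C_0$ with polar divisor $2mP_1$, with simple zeros, and with $w(P_0)=1$. The double cover $C$ given by $\sqrt w$ has genus $2g(C_0)-1+m$ and a rational point above $P_0$. The tower stays geometrically connected over $C$, because $\prod_iA_{n_i}$ has no open subgroup of index $2$.
\end{proof}

\subsection{Open Problems}

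\begin{problem}
Our proper curves have large genus, and we do not control the field $L$. Does Theorem \ref{proper} hold for $g=2$, or for $K=\mathbb Q$?
\end{problem}

\begin{problem}
Can the points above $Q$ in Theorem \ref{main} be made rational as well?
\end{problem}

\subsection{Terminology and Facts}

For fundamental groups we follow \cite{SGA}. For braids, point pushing and Dehn twists we follow \cite{FM}. We use three results from algebra.

\smallskip
\emph{The Golod--Shafarevich inequality with weights} \cite[Section 4]{Er}. Let $\Lambda$ be the algebra of non-commutative power series over a field in finitely many variables of positive integral degrees $d_i$. The degree of a series is the least degree of a monomial occurring in it. Let $J$ be the closed ideal generated by a family of series $r$ without constant term. If $1-\sum_i\tau^{d_i}+\sum_r\tau^{\deg r}<0$ for some $\tau\in(0,1)$, then $\Lambda/J$ has infinite dimension.

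\smallskip
\emph{Hall's Lemma} \cite{Ha}. Finitely many surjections from a group onto non-abelian finite simple groups, with pairwise distinct kernels, induce a surjection onto the product. In particular, a closed subgroup of a product of such groups which projects onto each factor is isomorphic to a subproduct.

\smallskip
\emph{Large primitive groups} \cite[Theorem 1.1]{Ma}. Let $G$ be a primitive permutation group of degree $\nu$, other than a Mathieu group, with $|G|\geq\nu^{1+\log_2\nu}$. Then $A_m^r\leq G\leq S_m\wr S_r$, where the action is the product action on $r$-tuples of $j$-subsets of an $m$-set, and $\nu=\binom mj^r$. This result depends on the classification of the finite simple groups.

\begin{lemma}\label{va}
\begin{enumerate}[a)]
\item Open subgroups of virtually alternating groups are virtually alternating.
\item Let $\Phi'$ be an open normal subgroup of a profinite group $\Phi$. Let $M$ be a closed normal subgroup of $\Phi'$, and let $M_0$ be the intersection of its $\Phi$-conjugates. If $\Phi'/M$ is virtually alternating, so is $\Phi/M_0$.
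\end{enumerate}
\end{lemma}

\begin{proof}
An open subgroup of a product contains the product of all but finitely many factors. This gives a).

For b), choose an open normal subgroup $\Phi''$ of $\Phi$ inside the preimage of $\prod_iA_{n_i}\subset\Phi'/M$. Its image is open and normal in the product, so it is a subproduct. The same holds for each of the finitely many conjugates of $M$. Now apply Hall's Lemma to the image of $\Phi''$ in $\Phi/M_0$.
\end{proof}

\section{Large $2$-Groups which are Small on Subsurfaces}\label{twogroups}

Let $\Sigma$ be a compact connected oriented surface with non-empty boundary, whose fundamental group is free of rank $\rho\geq2$. Fix a base point $*$ on the boundary and an interior point $t$. The group $\pi=\pi_1(\Sigma-\{t\},*)$ has a basis $x_0,\dots,x_\rho$ in which $x_0$ is a loop around $t$.

The group $\Gamma=\pi_1(\Sigma,t)$ acts on $\pi$ by pushing the point $t$. Each of its elements sends $x_0$ to a conjugate, and acts trivially modulo the normal closure of $x_0$.

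Given $h\geq1$, let $q$ be a power of $2$ such that
\begin{equation}\label{GS}
1-\rho\tau-\tau^2+\frac{h(\rho\tau)^q}{1-\rho\tau}<0\qquad\text{for some }\tau\in(0,1/\rho).
\end{equation}
Such a $q$ exists, because $1-\rho\tau-\tau^2<0$ for $\tau$ close to $1/\rho$.

\begin{proposition}\label{Gn}
Let $H_1,\dots,H_h$ be subgroups of $\pi$, each generated by at most $\rho$ elements. There are surjections $\pi\to G_n$ onto finite $2$-groups such that
\begin{enumerate}[a)]
\item $|G_n|\to\infty$;
\item the kernels are $\Gamma$-invariant;
\item the image of each $H_i$ has exponent dividing $q$, and its order is bounded independently of $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda=\mathbb F_2\langle\langle X_0,\dots,X_\rho\rangle\rangle$, with $\deg X_0=2$ and $\deg X_i=1$ for $i\geq1$. Map $\pi$ to $\Lambda^\times$ by $x_i\mapsto1+X_i$. The action of $\Gamma$ extends to an action on $\Lambda$ by continuous algebra automorphisms.

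Let $\gamma\in\Gamma$. For $i\geq1$, the element $\gamma X_i-X_i$ lies in the ideal generated by $X_0$, so it has degree at least $2$. Moreover $\gamma X_0-X_0=wX_0w^{-1}-X_0$ for some $w\in\pi$, and this has degree at least $3$. Expanding monomials, we see that the linear operator $\gamma-1$ raises all degrees by at least $1$.

Choose generators $\gamma_1,\dots,\gamma_\rho$ of $\Gamma$, and at most $\rho$ generators for each $H_i$. Let $J$ be the closed ideal generated by all elements
\[ (\gamma_{i_1}-1)\cdots(\gamma_{i_j}-1)\bigl((y_1-1)\cdots(y_q-1)\bigr),\qquad j\geq0, \]
where $y_1,\dots,y_q$ are among the chosen generators of one and the same $H_i$. For given $j$ there are at most $h\rho^{q+j}$ such elements, each of degree at least $q+j$. By (\ref{GS}), the algebra $\Lambda/J$ has infinite dimension.

Let $\Lambda_n$ be the ideal of series of degree at least $n$, and let $G_n$ be the image of $\pi$ in $\Lambda/(J+\Lambda_n)$. This is a finite $2$-group which spans the algebra, so a) holds.

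By construction each $\gamma_i$ maps $J+\Lambda_n$ into itself. It maps this ideal onto itself, because the codimension is finite. This gives b).

Finally, consider the non-unital subalgebra of $\Lambda/J$ generated by the elements $y-1$, where $y$ runs through the generators of $H_i$. All products of $q$ of its elements vanish, so it is finite. It contains $y-1$ for every $y\in H_i$, and $y^q-1=(y-1)^q=0$. This gives c).
\end{proof}

\section{Braid Orbits with Alternating Monodromy}\label{braids}

Cut $\Sigma$ along an arc ending at $*$ into a disk $E$ and a surface $\Sigma_0$ containing $t$. Mark eight points $u_1,\dots,u_8$ in $E$. We identify $\pi$ with $\pi_1(\Sigma_0-\{t\},*)$. Then
\[ F:=\pi_1(\Sigma-\{t,u_1,\dots,u_8\},*)=\pi*\langle z_1,\dots,z_8\rangle, \]
where the $z_j$ are standard loops in $E$ around the $u_j$. Filling in the $u_j$ gives a retraction $F\to\pi$.

Let $B$ be the group of braids on $\Sigma$ with one distinguished strand $t$ and eight unordered strands $u_j$. It acts on $F$. Forgetting the $u_j$ gives a surjection $B\to\Gamma$ which is compatible with $F\to\pi$. Forgetting $t$ gives a homomorphism whose kernel is
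\[ \Pi:=\pi_1(\Sigma-\{u_1,\dots,u_8\},t). \]

\begin{notation}\label{pieces}
Let $D$ be the set of boundary circles of $\Sigma$. For each $P\in D$, choose a simple closed curve $\delta_P$ which, together with $P$, bounds an annulus containing $t$ and none of the $u_j$. It cuts the punctured surface into two \emph{pieces}. Let $F_P'$ be the fundamental group of the punctured annulus and $F_P''$ that of the other piece, both regarded as subgroups of $F$.

Their images in $\pi$ are generated by $2$ and by $\rho$ elements respectively. We apply Proposition \ref{Gn} to these $h=2|D|$ subgroups, and obtain $q$ and the groups $G_n$.
\end{notation}

The goal of this section is the following statement.

\begin{proposition}\label{topological}
For all large $n$ there are a finite group $W_n$, of order divisible by no primes other than $2,3,5$, and a finite $\Pi$-stable set $\Omega_n$ of normal subgroups $M\subset F$ with $F/M\simeq W_n$, such that the following hold.
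\begin{enumerate}[a)]
\item The images of $F_P'$ and $F_P''$ in $F/M$ have order bounded independently of $n$ and $M\in\Omega_n$.
\item If $\gamma\in\Pi$ is a loop around a boundary circle or around a point $u_j$, then $\gamma^{30q}$ acts trivially on $\Omega_n$.
\item The closure of the image of $\Pi$ in $\prod_n\Sym(\Omega_n)$ has a virtually alternating quotient.
\end{enumerate}
\end{proposition}

We write $G=G_n$ and assume $|G|\geq3$. Let $N=A_5^G$ be the group of maps $G\to A_5$, on which $G$ acts by left translation. Put
\[ W=W_n=N\rtimes G . \]
Let $R\subset N$ be the set of maps all of whose values are $3$-cycles. It is a single conjugacy class of $N$, it is closed under inversion, and $|R|=20^{|G|}$. Define $c\in R$ by $c(1)=(123)$ and $c(x)=(345)$ for $x\neq1$.

\begin{lemma}\label{generate}
The $G$-translates of $c$ generate $N$.
\end{lemma}

\begin{proof}
Evaluation at any $x\in G$ maps the subgroup they generate onto $\langle(123),(345)\rangle=A_5$. Let $x\neq y$. One translate takes the values $(345),(345)$ at $x,y$, and another takes the values $(123),(345)$. So the two evaluations have different kernels, and Hall's Lemma applies.
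\end{proof}

For $(a,b)\in R^2$, let $\varphi_{a,b}:F\to W$ be the homomorphism which is the given map $\pi\to G$ on $\pi$, and which satisfies
\[ (z_1,\dots,z_8)\longmapsto(c,c,c,\;a,a,a,\;b,b^{-1}). \]
By Lemma \ref{generate}, it is surjective. An automorphism of $W$ which fixes $c$ and every element of $G$ is trivial, so the kernels are pairwise distinct. We identify $R^2$ with
\[ \Delta:=\{\ker\varphi_{a,b}\;:\;a,b\in R\}, \]
and we define $\Omega=\Omega_n:=B\cdot\Delta$.

\subsubsection*{Proof of Assertions a) and b)}

Every $M\in\Omega$ is the kernel of a map $\varphi=\varphi_{a,b}\circ\beta$ with $\beta\in B$. By Proposition \ref{Gn} b), the composite of $\varphi$ with $W\to G$ has the same kernel as $F\to\pi\to G$.

Let $F^*$ be $F'_P$ or $F''_P$. By Proposition \ref{Gn} c), the subgroup $F^*\cap\varphi^{-1}(N)$ has bounded index in $F^*$. It is therefore generated by a bounded number $l$ of elements. It has at most $60^l$ homomorphisms to $A_5$, so its image in $N=A_5^G$ has order at most $60^{60^l}$. This proves a).

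Up to conjugation in $\Pi$, inversion, and inner automorphisms of $F$, a loop as in b) acts as the Dehn twist about a curve $\delta$. Here $\delta$ is either some $\delta_P$, or the boundary of a disk whose only marked points are $t$ and $u_j$. In the second case the image of $\delta$ in $\pi$ is conjugate to $x_0^{\pm1}$. In both cases this image is conjugate to an element of the image of some $F_P'$.

Hence $\varphi(\delta)^q\in N$. As $A_5$ has exponent $30$, we get $\varphi(\delta)^{30q}=1$. The $30q$-th power of the twist therefore preserves $\ker\varphi$. This proves b).

\subsubsection*{Proof of Assertion c)}

Let $E'\subset E$ be the disk around $u_4,u_5,u_6$ with boundary loop $z_4z_5z_6$. Let $E''\subset E$ be the disk around $u_7,u_8$ with boundary loop $z_7z_8$. Every $\varphi_{a,b}$ is trivial on both loops.

The subgroup $\langle\pi,z_1,z_2,z_3,z_7,z_8\rangle$ is the fundamental group of the surface in which the punctures of $E'$ are filled. For an element $w$ of this subgroup, consider a braid which pushes the whole disk $E'$ along $w$. If we collapse $\partial E'$ to a point, the punctured surface becomes a wedge of the filled surface and a thrice punctured sphere. The braid slides the point of attachment along $w$. So it fixes the first free factor of the fundamental group and conjugates the second by $w$, for a suitable orientation convention. Thus it preserves $\Delta$ and acts by
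\begin{equation}\label{push}
(a,b)\longmapsto\bigl(\varphi_{a,b}(w)\,a\,\varphi_{a,b}(w)^{-1},\;b\bigr).
\end{equation}
Here $\varphi_{a,b}(w)$ depends on $b$ only. Pushing $E''$ has the same effect with the roles of $a$ and $b$ exchanged.

\begin{lemma}\label{alt}
The stabilizer of $\Delta$ in $B$ induces a permutation group on $\Delta$ which contains $\Alt(\Delta)$. In particular, $B$ is transitive on $\Omega$.
\end{lemma}

\begin{proof}
Let $F_1$ be the subgroup generated by the $\pi$-conjugates of $z_1$ and $z_7$. For $(x,b)\in G\times R$, the map $w\mapsto\varphi_{a,b}(w)(x)$ is a surjection $F_1\to A_5$. We claim that the kernels are pairwise distinct.

Suppose that the maps belonging to $(x,b)$ and $(x',b')$ differ by an automorphism of $A_5$. On the subgroup generated by the conjugates of $z_1$, Lemma \ref{generate} shows that $x=x'$ and that the automorphism is trivial. Evaluating on the conjugates of $z_7$ then gives $b=b'$.

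By Hall's Lemma, every function $R\to N$ has the form $b\mapsto\varphi_{a,b}(w)$ with $w\in F_1$. By (\ref{push}), we can therefore conjugate one row $R\times\{b\}$ by any element of $N$ while fixing all other points of $\Delta$. The same holds for columns.

Let $a\neq a'$ and $b\neq b'$. Choose a row operation taking $(a,b)$ to $(a',b)$, and a column operation taking $(a,b)$ to $(a,b')$. Their supports meet in exactly one point, so their commutator is a $3$-cycle on $\{(a,b),(a',b),(a,b')\}$. These $3$-cycles generate a transitive group, and a transitive group generated by $3$-cycles is alternating.
\end{proof}

\begin{lemma}\label{overlap}
The group $B$ is generated by the elements $\beta$ with $\beta\Delta\cap\Delta\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $B'$ be the subgroup generated by these elements.

\emph{Braids in $E$.} The half twist $\sigma_j$ sends $(z_j,z_{j+1})$ to $(z_jz_{j+1}z_j^{-1},z_j)$ and fixes the other generators. So $\sigma_1,\dots,\sigma_6$ fix $\varphi_{c,c}$, while $\sigma_7$ sends $\varphi_{a,b}$ to $\varphi_{a,b^{-1}}$. Hence $B'$ contains the braid group $B_8$ of the disk $E$.

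\emph{Pushes of the points $u_j$.} All pushes of $E'$ and $E''$ preserve $\Delta$. Conjugating by $B_8$, we see that $B'$ contains all pushes of all disks in $E$ with exactly two or three marked points.

The group $\pi_1(\Sigma-\{t,u_2,\dots,u_8\},u_1)$ is generated by loops in $E$ and by simple loops $\alpha$ which meet $E$ in a single arc. Given such an $\alpha$, choose an embedded arc in $E$ which starts at $u_1$, contains exactly two further marked points, and meets $\alpha$ only in $u_1$. A regular neighborhood of the union of $\alpha$ and this arc is an annulus, in which the three marked points lie on three parallel circles.

Let $p_1,p_2,p_3$ be the pushes of the three points along these circles, where $p_1$ pushes $u_1$ along $\alpha$. The products $p_1p_2p_3$ and $p_2p_3$ are pushes of disks with three and two marked points. Therefore $p_1\in B'$. So $B'$ contains all pushes of $u_1$ and, by conjugation, all pushes of every $u_j$.

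By the Fadell--Neuwirth exact sequences, these pushes generate the pure braid group of $\Sigma-\{t\}$ on eight strands. Together with $B_8$ they generate the kernel of $B\to\Gamma$.

\emph{Pushes of $t$.} A push $\gamma$ of $t$ inside $\Sigma_0$ fixes the $z_j$. By Proposition \ref{Gn} b), it induces an automorphism of $G$. Permuting the coordinates of $N$ accordingly, we extend this to an automorphism $\psi$ of $W$ which preserves $R$ and fixes $c$. Then
\[ \varphi_{a,b}\circ\gamma=\psi\circ\varphi_{\psi^{-1}a,\psi^{-1}b}, \]
so $\gamma$ preserves $\Delta$. These pushes map onto $\Gamma$, and we conclude that $B'=B$.
\end{proof}

Choose a quotient $\overline\Omega$ of the transitive $B$-set $\Omega$ which has more than one element and is primitive. Let $\overline B_n\subset\Sym(\overline\Omega)$ be the image of $B$.

\begin{lemma}\label{socle}
For large $n$ we have $A_m^r\leq\overline B_n\leq S_m\wr S_r$, with $m\geq400^{|G|}$ and $r\leq\rho+9$. The image of $\Pi$ in $\overline B_n$ contains $A_m^r$.
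\end{lemma}

\begin{proof}
By Lemma \ref{alt}, the map $\Delta\to\overline\Omega$ is constant or injective. If it were constant, its value would be fixed by $B$, by Lemma \ref{overlap}. So it is injective. Hence $A_d$ is a subquotient of $\overline B_n$, where $d=|\Delta|=400^{|G|}$.

The group $F$ has rank $\rho+9$, and $|W|=|G|\cdot60^{|G|}\leq d$. Thus $\nu:=|\overline\Omega|\leq d^{\rho+9}$. For large $n$ we have $d!/2>\nu^{1+\log_2\nu}$, so the theorem on large primitive groups applies.

The simple group $A_d$ must be a subquotient of $S_m$ or of $S_r$. Since $r\leq\log_2\nu<d$, we have $m\geq d$. Then $m^r\leq\nu$ gives $r\leq\rho+9$.

A non-trivial normal subgroup of a primitive group is transitive, and no proper subproduct of $A_m^r$ is transitive. Moreover $A_m^r$ has trivial centralizer in $S_m\wr S_r$. So every non-trivial normal subgroup of $\overline B_n$ contains $A_m^r$. As $\Pi$ is normal in $B$, it remains to show that $\Pi$ acts non-trivially on $\overline\Omega$.

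Let $x\in G$ be the image of $x_0$. If $x=1$, then $G$ is a quotient of $\pi_1(\Sigma)$, onto which $F_P''$ maps. This bounds $|G|$, so $x\neq1$ for large $n$.

Now push $E'$ along $x_0$. After forgetting $t$ this loop is contractible, so the braid becomes a power of the full twist of $E'$. That twist fixes $\Delta$ pointwise. Correcting by it, we obtain an element of $\Pi$ which acts on $\Delta$ by $(a,b)\mapsto(xax^{-1},b)$. This action is non-trivial, because $xcx^{-1}\neq c$.
\end{proof}

Let $\mathcal G$ be the closure of the image of $\Pi$ in $\prod_n\overline B_n$. The socles $A_m^r$ have bounded index in the groups $\overline B_n$, and $\Pi$ is finitely generated. So the intersection $\mathcal A$ of $\mathcal G$ with the product of the socles is open in $\mathcal G$.

The group $A_m^r$ has no proper subgroup of index less than $m$. Hence $\mathcal A$ maps onto the socle of $\overline B_n$ for all but finitely many $n$. After omitting these $n$, Hall's Lemma shows that the image of $\mathcal G$ is virtually alternating. This completes the proof of Proposition \ref{topological}.

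\section{Pro-Galois Covers with Rational Cusps}\label{arithmetic}

We first prove Theorem \ref{main} with eight auxiliary points in place of $Q$.

\begin{proposition}\label{eight}
Let $X$ be a curve of genus $g$ over a field $K$ of characteristic $0$. Let $D\subset X(K)$ be a non-empty finite set with $\rho:=2g+|D|-1\geq2$, and let $q$ satisfy (\ref{GS}) with $h=2|D|$. Let $u_1,\dots,u_8\in X(K)-D$ be distinct, and put $U=X-D-\{u_1,\dots,u_8\}$. Then the conclusions of Theorem \ref{main} hold for $U$, with $e=30q$.
\end{proposition}

We may assume that $K$ is finitely generated over $\mathbb Q$, and we embed it into $\mathbb C$. We identify $(X-D)(\mathbb C)$ with the interior of $\Sigma$, matching the points $u_j$. Then $\Pi$ is the topological fundamental group of $U(\mathbb C)$.

Consider the family $(U\times U)-\text{diagonal}\to U$, whose fiber over $t$ is $U-\{t\}$. By \cite[Expos\'e XIII, \S2]{SGA}, there is a finite \'etale cover $\mathcal H_n\to U$ over $K$ whose fiber at a geometric point $t$ is the set of isomorphism classes of connected Galois covers of $U-\{t\}$ with group isomorphic to $W_n$. Its topological monodromy is the point pushing action of $\Pi$ on normal subgroups of $F$. So $\Omega_n$ is the fiber of a union of geometric components of $\mathcal H_n$.

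\begin{lemma}\label{local}
For each $P\in D$, an open subgroup of a decomposition group of $P$ in $\pi_1(U)$ fixes every element of every $\Omega_n$.
\end{lemma}

\begin{proof}
Let $k=K((s))$ be the completion of $K(X)$ at $P$, and let $t\in U(k)$ be the tautological point. We approach $P$ inside the annulus of Notation \ref{pieces}. In this way the elements of $\Omega_n$ become Galois covers of $X_{\overline k}$, unramified outside $D$, the $u_j$ and $t$. The decomposition group acts on them through $\Gal(\overline k|k)$. It suffices to define all these covers over one finite extension of $k$.

Blow up $X_{K[[s]]}$ at the point $P$ of its closed fiber. This gives a semistable model $\mathcal X$ on which the marked points extend to disjoint sections of the smooth locus. Its closed fiber is the union of $X$ and a line carrying $P$ and $t$. The vanishing cycle is $\delta_P$.

We use the standard description of tame covers of such a model; see \cite{AMO,We}. Let $Y\to X_{\overline k}$ be the Galois cover belonging to a normal subgroup $M$ of finite index in $F$. Over a sufficiently large finite extension of $k$, the normalization $\mathcal Y$ of $\mathcal X$ in $Y$ is semistable, and its formation commutes with further extensions. The irreducible components of its geometric closed fiber correspond to the connected components of the preimages of the two pieces. The nodes correspond to the components of the preimage of $\delta_P$. These correspondences are equivariant. So the stabilizers of components and nodes in $F/M$ are the conjugates of the images of $F_P'$, $F_P''$ and $\langle\delta_P\rangle$.

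The groups $F_P'$ and $F_P''$ are finitely generated. By Proposition \ref{topological} a), only finitely many subgroups occur as $M\cap F_P'$ or $M\cap F_P''$ with $M\in\bigcup_n\Omega_n$. Hence there is an intersection $M_0$ of finitely many such $M$ for which
\begin{equation}\label{Mzero}
M_0\cap F_P'\subset M\quad\text{and}\quad M_0\cap F_P''\subset M\qquad\text{for all }M\in\textstyle\bigcup_n\Omega_n .
\end{equation}
Let $Y$ be the cover belonging to $M_0$. Choose a finite extension $k'|k$, with valuation ring $O'$ and residue field $K'$, over which the semistable model $\mathcal Y$ and the action of $F/M_0$ are defined. Enlarge it so that all geometric components and nodes of the closed fiber are defined over $K'$. We claim that this $k'$ works.

Given $M\in\Omega_n$, let $Z$ be the cover belonging to $M\cap M_0$. Let $\mathcal Z$ be its semistable model over the valuation ring $O''$ of a sufficiently large finite extension of $k'$. By (\ref{Mzero}), the group $\Gal(Z|Y)$ acts freely on the set of geometric components of the closed fiber and on the set of nodes. So it acts freely on the closed fiber, and $\mathcal Z\to\mathcal Y_{O''}$ is \'etale. Each component maps isomorphically onto its image.

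The geometric closed fiber of $\mathcal Z$ is therefore obtained by gluing copies of the components of the closed fiber of $\mathcal Y$ according to a covering of dual graphs. By the choice of $K'$, all covers of this kind, and all morphisms between them, are defined over $K'$.

For a proper scheme over a complete noetherian local ring, restriction to the closed fiber is an equivalence on finite \'etale covers \cite[Expos\'e X, Th\'eor\`eme 2.1]{SGA}. Hence, after enlarging $O''$ if necessary, $\mathcal Z$ is the base change of an \'etale cover $\mathcal Z'\to\mathcal Y$ over $O'$.

An element of $F/(M\cap M_0)$ lies above an automorphism $\alpha$ of $\mathcal Y$, and it amounts to an isomorphism $\mathcal Z'\to\alpha^*\mathcal Z'$ over $O''$. On the closed fiber both covers are of the kind just described. So the isomorphism is defined over $K'$ there, and hence over $O'$. Thus $Z$ is defined over $k'$ together with its Galois action, and so is its quotient belonging to $M$.
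\end{proof}

\begin{lemma}\label{enlarge}
Let $V$ be a non-empty open part of a curve over a field $K$ of characteristic $0$, and let $T$ be a non-empty finite set of closed points of that curve. Let $\theta$ be a continuous homomorphism from $\pi_1(V)$ to a profinite group under which the decomposition groups at $T$ have finite image. Then, for some finite extension $L|K$, the restriction of $\theta$ defines a pro-Galois cover of $V_L$ with group $\theta(\pi_1(V_{\overline K}))$ in which all points above $T$ are $L$-rational.
\end{lemma}

\begin{proof}
We may assume that the points of $T$ are rational. At each of them, $\theta$ cuts out a finite extension of the local field. Let $L$ contain the residue fields of these extensions. Over $L$, each decomposition group at $T$ has the same image as its inertia subgroup, so the points above $T$ are rational.

The group $\pi_1(V_L)$ is generated by $\pi_1(V_{\overline K})$ and one of these decomposition groups. It therefore has the same image as $\pi_1(V_{\overline K})$, which means that the layers are geometrically connected.
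\end{proof}

\begin{proof}[Proof of Proposition \ref{eight}]
Fix $P\in D$. The open subgroup in Lemma \ref{local} maps onto $\Gal(\overline K|K')$ for a finite extension $K'|K$. Together with $\pi_1(U_{\overline K})$, it generates $\pi_1(U_{K'})$.

So $\pi_1(U_{K'})$ preserves each $\Omega_n$, and its image in $\prod_n\Sym(\Omega_n)$ is the closure of the image of $\Pi$. Let $\theta$ be the resulting map onto the virtually alternating group of Proposition \ref{topological} c).

By Proposition \ref{topological} b), the image of each inertia group has order dividing $30q$. By Lemma \ref{local}, the decomposition groups at all points of $D$ have finite image. Now apply Lemma \ref{enlarge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Now let $U=X-D-\{Q\}$. Its geometric fundamental group is free of rank at least $2$. After a finite extension of $K$, there is a Galois cover $U'\to U$ whose group is the maximal elementary abelian $11$-quotient of this group, and all of whose cusps are rational. Each cusp of $U$ has at least $11$ preimages.

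Apply Proposition \ref{eight} to the completion of $U'$, the preimage $D'$ of $D$, and eight of the points above $Q$. We obtain a finite extension $L|K$ and a virtually alternating quotient $\pi_1(U'_L)/M$ onto which the geometric fundamental group maps.

Let $M_0$ be the intersection of the conjugates of $M$ in $\pi_1(U_L)$. There are finitely many of them, and they are all conjugates under $\pi_1(U_{\overline K})$. By Lemma \ref{va} b), the image of $\pi_1(U_{\overline K})$ in $\pi_1(U_L)/M_0$ is virtually alternating.

Every conjugate of a decomposition group at $D$ meets $\pi_1(U'_L)$ in a decomposition group at $D'$. So the decomposition groups at $D$ are finite modulo $M_0$. In the same way, all inertia groups have order dividing $e:=11\cdot30q$ modulo $M_0$. The number $q$ can be chosen in terms of the genus of the completion of $U'$ and of $|D'|$, and these depend only on $g$ and $|D|$. Lemma \ref{enlarge} finishes the proof.
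\end{proof}

\section{Complementary Results}

\subsection{Positive Characteristic}\label{charp}

Every prime divides the orders of almost all the groups $A_{n_i}$. The covers nevertheless have good reduction, because the order of $W_n$ involves only the primes $2$, $3$ and $5$.

\begin{proposition}
Example \ref{example} holds in characteristic $p\geq7$.
\end{proposition}

\begin{proof}
We may assume that $f$ is monic and splits over $K$. Lift its roots to a complete discrete valuation ring of characteristic $0$ with residue field $K$, and carry out the construction of Subsection \ref{derivation} over the field of fractions. Let $O$ be the valuation ring of the resulting finite extension $L$. As $p\nmid1920$, the lifted curve has a smooth proper model $\mathcal C$ which is finite over $\mathbb P^1_O$.

Let $\mathcal U\subset\mathbb P^1_O$ be the complement of the eleven chosen sections. The order of $W_n$ is invertible in $O$. So $\mathcal H_n$ extends to a finite \'etale cover of $\mathcal U$, by \cite[Expos\'e XIII, \S2]{SGA}. Hence $\theta$ factors through $\pi_1(\mathcal U)$.

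The normalization of $\mathcal C$ in any layer is now \'etale over the generic fiber and over the generic point of the closed fiber. By purity of the branch locus, it is \'etale over $\mathcal C$. It is smooth and proper over $O$ with geometrically connected generic fiber, so its closed fiber is geometrically connected. The preimage of the section through the split point is finite \'etale over $O$ and generically split, so it is split. The closed fibers form the required tower.
\end{proof}

\subsection{The Need for Ramification}

Theorem \ref{main} holds for all curves $X$. The corresponding statement without ramification does not.

\begin{proposition}
Let $X$ be a curve of genus at least $2$ over a number field $k$. Let $K=k(X)$, and let $P\in X(K)$ be the generic point. Then $\pigeo(X_L,P)$ is finite for every finite extension $L|K$.
\end{proposition}

\begin{proof}
The group $\Gal(\overline K|\overline kK)$ maps onto $\pi_1(X_{\overline k})$. It acts on $\pi_1(X_{\overline K},P)\simeq\pi_1(X_{\overline k})$ by conjugation through this map. So the center of $\pigeo(X_L,P)$ contains the image of $\Gal(\overline K|\overline kL)$, and it is therefore open.

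The center corresponds to a curve $X'$ over $L$ with a rational point $P'$ above $P$, and it is an abelian quotient of $\pigeo(X',P')$. By the theorem of Katz and Lang \cite{KL}, such a quotient is finite over any finitely generated field of characteristic $0$.
\end{proof}

\end{document}
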